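# The Follow-the-Leader scheme for degenerate and flux-saturated diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the deterministic particle approximation of $\partial_t\rho+\partial_x(\rho\,w(\rho,\partial_x\rho/\rho))=0$, where $w$ is non-increasing in its second argument. We impose no growth condition, coercivity or variational structure, and no monotonicity in the density. This class contains strongly degenerate convection–diffusion equations and the relativistic heat equation. To our knowledge, no Lagrangian particle scheme was known to converge to their discontinuous entropy solutions. We apply Di Francesco's min–max version of the follow-the-leader scheme at frozen discrete slope. For every bounded, compactly supported initial density, we prove convergence in $C([0,T];L^1(\mathbb R))$ to an entropy solution. We also prove that this solution is unique and satisfies an $L^1$ contraction estimate. For the two equations just named, it is the solution of Chen–Perthame and of Andreu–Caselles–Mazón, respectively.

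## 1. Introduction

Many one-dimensional transport models let the velocity depend on both the density and its slope. They can be written as

$$\partial_t\rho+\partial_x\Big(\rho\,w\Big(\rho,\frac{\partial_x\rho}{\rho}\Big)\Big)=0,\tag{1.1}$$

with $w=w(r,s)$ non-increasing in $s$. Three standard examples are

$$\partial_t\rho+\partial_x(\rho v(\rho))=\partial_x(a(\rho)\partial_x\rho),\qquad w=v(r)-a(r)s,\tag{1.2}$$

$$\partial_t\rho=\partial_x\Big(\frac{\rho\,\partial_x\rho}{\sqrt{\rho^2+|\partial_x\rho|^2}}\Big),\qquad w=-\frac{s}{\sqrt{1+s^2}},\tag{1.3}$$

$$\partial_t\rho+\partial_x(\rho v(\rho))=\partial_xQ(\partial_x\rho),\qquad w=v(r)-\frac{Q(rs)}{r}.\tag{1.4}$$

In (1.2) the coefficient $a\ge0$ may vanish on whole intervals, as in models of sedimentation. Equation (1.3) is the relativistic heat equation [Ro, Br]. In (1.4) the function $Q$ is bounded and non-decreasing [GKR, CKR]. A fourth example is traffic with one speed law for $\partial_x\rho>0$ and a faster one for $\partial_x\rho<0$. It is of the type studied in [ABS], and its $w$ jumps at $s=0$.

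All these equations have discontinuous solutions, so an entropy condition is needed. Separate theories exist for (1.2) [Ca, CP], for coercive fluxes [BT], and for saturated fluxes such as (1.3) [BD, ACM]. For (1.4) we are not aware of a uniqueness theorem covering discontinuous solutions with general bounded data.

For $w=v(r)$ with $v$ monotone, entropy solutions are limits of follow-the-leader particle systems [DR]. The monotonicity assumption was removed in [DF]; see also [Ø] for a closely related scheme with a convergence rate. Nearest-neighbour schemes for diffusion go back to [Ru, GT, MO]. The results closest to ours are the following.

- Fagioli and Radici [FR] allow strongly degenerate diffusion, together with a nonlocal drift. Their data are $BV$ and bounded away from zero, and their limit is identified as a weak solution. Vacuum is allowed in [DRR], again at the level of weak solutions.
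- For (1.3), Carrillo, Caselles and Moll [CCM] compute fronts with a Lagrangian scheme, without a convergence proof. Convergence is known for the time-discrete scheme of McCann and Puel [MP] and for the Lagrangian scheme of Söllner and Junge [SJ]. Both results concern densities bounded away from zero, which excludes fronts moving into vacuum.

It has therefore remained open whether deterministic particles select the entropy solution when diffusion and discontinuities coexist. We show that they do, for the whole class (1.1).

Given particles $x_0<\dots<x_N$, set $R_i=1/(N(x_i-x_{i-1}))$, $R_0=R_{N+1}=0$ and $s_i=N(R_{i+1}-R_i)$. The scheme is

$$\dot x_i=\begin{cases}\displaystyle\max_{k\in[R_{i+1},R_i]}w(k,s_i)&\text{if }R_i\ge R_{i+1},\\[2mm]\displaystyle\min_{k\in[R_i,R_{i+1}]}w(k,s_i)&\text{if }R_i<R_{i+1},\end{cases}\qquad i=0,\dots,N.\tag{1.5}$$

The idea comes from [DF]. There the follow-the-leader model is read as a difference scheme for the pseudo-inverse $X(t,z)$ of the cumulative distribution, and the Godunov numerical Hamiltonian [BO] is used. In our case the pseudo-inverse formally solves

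$$\partial_tX=w(R,\partial_zR),\qquad R=1/\partial_zX.$$

We freeze the slope $\partial_zR$ and take the Godunov Hamiltonian in the remaining variable. The extremum is trivial for (1.3), but it is what keeps the scheme monotone when there is convection or a density-dependent mobility.

Three further ingredients are needed. The first is a family of entropy inequalities indexed by a slope $s$, which combines Kružkov's condition with Minty's monotonicity device. The second is a Lyapunov functional for pairs of particle systems, which replaces the $BV$ estimate. It is related to zero-number arguments for tridiagonal systems [Sm] and to the counting of discrepancies in attractive particle systems [Re]. The third is a uniqueness proof through viscosity solutions. The link between entropy and viscosity solutions is classical for first-order equations [KR], and our localisation on level sets is inspired by [DOW].

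Section 2 introduces the scheme and proves a maximum principle. Section 3 contains the estimates that give compactness, and Section 4 proves uniqueness. The main result is Theorem 5.2, and Corollary 5.1 identifies the limit for (1.2) and (1.3). We do not obtain a convergence rate. Our assumptions also exclude fast diffusion and coefficients $a$ with jumps.

## 2. The Follow-the-Leader model

The following assumption holds throughout.

**(Vel)** The map $w:[0,\infty)\times\mathbb R\to\mathbb R$ is non-increasing in $s$. For each $K>0$, the functions $w(\cdot,s)$ with $|s|\le K$ are equicontinuous on $[0,K]$. Each $w(\cdot,s)$ is locally Lipschitz on $(0,\infty)$.

In particular, $w$ is locally bounded. Examples (1.2)–(1.4) satisfy (Vel) if $v$ is locally Lipschitz on $[0,\infty)$, $a$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, and $Q\in C^2$ with $Q(0)=0$.

For $R,R'\ge0$ define

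$$F_s(R,R')=\begin{cases}\max_{[R',R]}w(\cdot,s)&\text{if }R\ge R',\\ \min_{[R,R']}w(\cdot,s)&\text{if }R<R'.\end{cases}$$

This function is continuous in $(R,R')$, non-decreasing in $R$, and non-increasing in $R'$ and in $s$.

Put $x_{-1}=-\infty$ and $x_{N+1}=+\infty$. The *cells* are the intervals $I_i=(x_{i-1},x_i)$, $0\le i\le N+1$, so that $R_i=1/(N|I_i|)$. A *solution of the scheme* is a locally Lipschitz curve of strictly ordered particles such that, for a.e. $t$ and all $i\in\{0,\dots,N\}$,

$$F_{s''}(R_i,R_{i+1})\le\dot x_i\le F_{s'}(R_i,R_{i+1})\qquad\text{whenever }s'<s_i<s''.\tag{2.1}$$

For continuous $w$ this is exactly (1.5). In general, the admissible velocities form a non-empty compact convex set, which is locally bounded and has closed graph as a function of the positions. Hence local solutions exist, and they can be continued until they leave every compact set of strictly ordered configurations [Fi, §7]. All results below hold for every solution.

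**Lemma 2.1.** *Let $(x_i)$ and $(y_j)$ be solutions with the same $N$, and mark the quantities of the second by a tilde. For a.e. $t$:*

*(i) $s_i(\dot x_i-w(k,0))\le0$ for all $k$ between $R_i$ and $R_{i+1}$.*

*(ii) If $\tilde R_j\le R_i$ and $\tilde R_{j+1}\ge R_{i+1}$, with at least one inequality strict, then $\dot y_j\le\dot x_i$.*

*Proof.* For (i), use (2.1) with $s'=0$ if $s_i>0$, and with $s''=0$ if $s_i<0$. In (ii) we have $s_i<\tilde s_j$. For $s$ strictly between them,

$$\dot y_j\le F_s(\tilde R_j,\tilde R_{j+1})\le F_s(R_i,R_{i+1})\le\dot x_i.\qquad\square$$

Let $V^N(t,\cdot)$ be the piecewise affine interpolation of the values $\dot x_i$ at the points $x_i$. We set

$$\rho^N=\sum_{i=1}^NR_i\mathbf 1_{I_i},\qquad J^N=\rho^NV^N,\qquad U^N(t,x)=\int_{-\infty}^x\rho^N(t,y)\,dy.$$

For $\eta\in C^2([0,\infty))$ and $s\in\mathbb R$, we write

$$Y_{\eta,s}(r)=\int_0^rk\,\eta''(k)\,w(k,s)\,dk.$$

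**Lemma 2.2.** *In the sense of distributions,*

$$\partial_t\eta(\rho^N)+\partial_x\big(\eta'(\rho^N)J^N-Y_{\eta,s}(\rho^N)\big)=\sum_{i=0}^N\delta_{x_i(t)}\int_{R_i}^{R_{i+1}}k\eta''(k)\big(\dot x_i-w(k,s)\big)\,dk.\tag{2.2}$$

*In particular, $\partial_tU^N=-J^N$.*

*Proof.* Inside a bounded cell we have $\dot R_i=-R_i\partial_xV^N$, so the left-hand side vanishes there. It also vanishes in the two unbounded cells. On the curve $x=x_i(t)$, its coefficient is

$$\dot x_i\,\big[r\eta'(r)-\eta(r)\big]_{R_i}^{R_{i+1}}-\big[Y_{\eta,s}(r)\big]_{R_i}^{R_{i+1}},$$

which is the integral in (2.2). The last assertion follows by taking $\eta(r)=r$. $\square$

**Theorem 2.1 (Discrete maximum principle).** *If $R_i(0)\le M$ for all $i$, then every maximal solution is global and satisfies $R_i(t)\le M$ for all $i$ and $t\ge0$.*

*Proof.* Take $s=0$ and $\eta(r)=((r-M)^+)^3$ in (2.2). The right-hand side is non-positive by Lemma 2.1(i). Thus $\int\eta(\rho^N)\,dx$ remains zero, and $R_i\le M$. The gaps are then at least $1/(NM)$ and $|s_i|\le NM$. The velocities are therefore bounded, and the solution is global. $\square$

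## 3. Time equi-continuity and $L^1$ contraction

Let $\mathcal X$ be the set of bounded, compactly supported probability densities on $\mathbb R$. For $\rho_0\in\mathcal X$ we put $M=\|\rho_0\|_{L^\infty}$ and choose

$$x_0(0)=\min\operatorname{supp}\rho_0,\qquad x_i(0)=\min\Big\{x:\int_{-\infty}^x\rho_0=\frac iN\Big\}\quad(1\le i\le N).\tag{3.1}$$

Then $\rho^N(0)$ is the cellwise average of $\rho_0$, so $\rho^N\le M$ at all times.

Let $L$ be the diameter of the support of $\rho_0$. At most $L/\varepsilon$ bounded cells are initially longer than $\varepsilon$. Hence, for every $\zeta\in C^1_c(\mathbb R)$,

$$\|\rho^N(0)-\rho_0\|_{L^1}\le2\|\rho_0-\zeta\|_{L^1}+\varepsilon\|\zeta'\|_{L^1}+\frac{2L}{N\varepsilon}.$$

It follows that $\rho^N(0)\to\rho_0$ in $L^1$.

The velocities need not be bounded uniformly in $N$, but they are equi-integrable. Set

$$B_K=\sup\{|w(r,s)|:\ 0\le r\le M,\ |s|\le K+1\}.$$

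**Lemma 3.1.** *For each $T>0$ there is a constant $C$, depending only on $\rho_0$, $T$ and $B_2$, such that for all $N$, all $K\ge1$ and all $t,t'\in[0,T]$,*

$$\int_0^T\frac1N\sum_{i=0}^N(|\dot x_i|-B_K)^+dt\le\frac CK,\qquad\int|x|\,\rho^N(t,x)\,dx\le C,\tag{3.2}$$

$$\int_0^T\!\!\int(|J^N|-MB_K)^+dx\,dt\le\frac CK,\qquad\|U^N(t)-U^N(t')\|_{L^1}\le B_K|t-t'|+\frac CK.\tag{3.3}$$

*Proof.* Define

$$H=\int\rho^N\log\rho^N\,dx=\frac1N\sum_{i=1}^N\log R_i,\qquad D=\frac1N\sum_{i=0}^N|s_i|\,(|\dot x_i|-B_0)^+.$$

We sum by parts, use $R_0=R_{N+1}=0$, and then apply Lemma 2.1(i):

$$\dot H=\sum_{i=0}^N(R_{i+1}-R_i)\dot x_i=\sum_{i=0}^N\int_{R_i}^{R_{i+1}}\big(\dot x_i-w(k,0)\big)\,dk\le-D.$$

If $|s_i|\le K$, then $|\dot x_i|\le B_K$ by (2.1). Combining this with the convexity of $V\mapsto(|V|-B_K)^+$, we obtain

$$\int\rho^N(|V^N|-B_K)^+dx\le\frac1N\sum_{i=0}^N(|\dot x_i|-B_K)^+\le\frac DK.\tag{3.4}$$

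In particular $\int|J^N|\,dx\le B_K+D/K$. Taking $K=2$, the moment $m(t)=\int|x|\rho^N\,dx$ satisfies

$$m(t)\le m(0)+B_2t+\frac12\int_0^tD.$$

The inequality $-r\log r\le|x|r+e^{-1-|x|}$ gives $-H\le m+1$. Therefore

$$\int_0^TD\le H(0)-H(T)\le\log M+1+m(0)+B_2T+\frac12\int_0^TD.$$

So $\int_0^TD$ and $m$ are bounded. The remaining assertions follow from (3.4) and $\partial_tU^N=-J^N$. $\square$

We now compare two solutions $(x_i)$ and $(y_j)$ with the same $N$. For $0\le i,j\le N+1$, let $\Lambda_{ij}$ be the set of shifts $h$ for which one of the intervals $I_i+h$ and $\tilde I_j$ contains the other. This is the interval with endpoints $y_{j-1}-x_{i-1}$ and $y_j-x_i$. If both cells are unbounded, we set $\Lambda_{ij}=\emptyset$ instead. For $\delta>0$ define

$$\lambda_{ij}(\delta)=\frac1N\big|\Lambda_{ij}\cap[-\delta,\delta]\big|,\qquad\mathcal L_\delta=\sum_{i,j}\lambda_{ij}(\delta).$$

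**Theorem 3.1.** *The function $t\mapsto\mathcal L_\delta(t)$ is non-increasing.*

*Proof.* Let $d_{ij}$ be the truncation of $y_j-x_i$ to $[-\delta,\delta]$. Let $\sigma_{ij}=\operatorname{sign}(R_i-\tilde R_j)$, with $\operatorname{sign}0=0$. Unless both cells are unbounded, in which case $\sigma_{ij}=0$, we have

$$N\lambda_{ij}(\delta)=|d_{ij}-d_{i-1,j-1}|=\sigma_{ij}(d_{ij}-d_{i-1,j-1}).$$

The derivative of a Lipschitz function vanishes a.e. on each of its level sets. Hence, for a.e. $t$,

$$N\dot{\mathcal L}_\delta=\sum_{i,j=0}^N(\sigma_{ij}-\sigma_{i+1,j+1})\,\mathbf 1_{\{|y_j-x_i|<\delta\}}\,(\dot y_j-\dot x_i).$$

If $\sigma_{ij}>\sigma_{i+1,j+1}$, then $\tilde R_j\le R_i$ and $\tilde R_{j+1}\ge R_{i+1}$, and one of these inequalities is strict. Lemma 2.1(ii) gives $\dot y_j\le\dot x_i$. The opposite case is symmetric, so every term is non-positive. $\square$

**Proposition 3.1.** *Let $\rho^N$ and $\tilde\rho^N$ be generated by $\rho_0,\tilde\rho_0\in\mathcal X$, and set*

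$$\Omega^N_\delta(t)=\int_{-\delta}^\delta\|\tilde\rho^N(t,\cdot+h)-\rho^N(t)\|_{L^1}\,dh.$$

*Then, for all $\delta,T>0$,*

$$\limsup_{N\to\infty}\ \sup_{t\le T}\Omega^N_\delta(t)\le\int_{-\delta}^\delta\|\tilde\rho_0(\cdot+h)-\rho_0\|_{L^1}\,dh.\tag{3.5}$$

*Proof.* We have $\Omega_\delta^N=\sum_{i,j}\mu_{ij}(\delta)$, where

$$\mu_{ij}(\delta)=|R_i-\tilde R_j|\;\big|\{(x,y)\in I_i\times\tilde I_j:\ |y-x|\le\delta\}\big|.$$

Fix $\varepsilon>0$ and call a cell *long* if its length exceeds $\varepsilon$. We claim that, unless both cells are long,

$$\mu_{ij}(\delta)\le\lambda_{ij}(\delta+\varepsilon),\qquad\lambda_{ij}(\delta)\le\mu_{ij}(\delta+\varepsilon).\tag{3.6}$$

By symmetry, assume $l=|I_i|\le\tilde l=|\tilde I_j|$. Suppose first that $\tilde l<\infty$, and put $d=y_{j-1}-x_{i-1}$. Then $\mu_{ij}(\delta)$ and $\lambda_{ij}(\delta)$ equal $(\tilde l-l)/N$ times the area of the set of $(\alpha,\beta)\in(0,1)^2$ on which, respectively,

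$$|d+\beta\tilde l-\alpha l|\le\delta,\qquad|d+\beta(\tilde l-l)|\le\delta.$$

The two expressions differ by at most $l\le\varepsilon$, which proves (3.6). An unbounded cell is handled by letting $\tilde l\to\infty$.

Let $e_N(t)$ be the sum of the masses that $\rho^N(t)$ and $\tilde\rho^N(t)$ give to their long cells. The density in a long cell is less than $1/(N\varepsilon)$. By the moment bound in (3.2), $e_N\to0$ uniformly on $[0,T]$. Pairs of long cells contribute at most $2\delta e_N$ to $\Omega^N_\delta$.

At time zero there are at most $(L/\varepsilon+2)^2$ such pairs, where $L$ bounds the diameters of both supports. Each contributes at most $2(\delta+\varepsilon)/N$ to $\mathcal L_{\delta+\varepsilon}$. By (3.6) and Theorem 3.1,

$$\Omega^N_\delta(t)\le\mathcal L_{\delta+\varepsilon}(0)+2\delta e_N(t)\le\Omega^N_{\delta+2\varepsilon}(0)+\frac{2(\delta+\varepsilon)}N\Big(\frac L\varepsilon+2\Big)^2+2\delta e_N(t).$$

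Let $N\to\infty$ and then $\varepsilon\to0$. $\square$

## 4. Uniqueness of entropy solutions

For a density $\rho$ we write $U(t,x)=\int_{-\infty}^x\rho(t,y)\,dy$.

**Definition 4.1.** Let $\rho\in C([0,\infty);L^1(\mathbb R))$ be bounded, and let each $\rho(t)$ be a probability density. We call $\rho$ an *entropy solution* of (1.1) with datum $\rho(0)$ if the following two conditions hold.

1. The flux $J:=-\partial_tU$ belongs to $L^1_{\rm loc}((0,\infty)\times\mathbb R)$.
2. For every $s\in\mathbb R$ and every convex $\eta\in C^2([0,\infty))$ vanishing near $0$, in the sense of distributions on $(0,\infty)\times\mathbb R$,

$$\partial_t\eta(\rho)+\partial_x\big(\eta'(\rho)J-Y_{\eta,s}(\rho)\big)\le s\,\rho\,\eta''(\rho)\big(J-\rho\,w(\rho,s)\big).\tag{4.1}$$

**Remark 4.1.** Where $\rho$ is positive and $C^1$, inequality (4.1) reads

$$\eta''(\rho)\,(\partial_x\rho-s\rho)\,(J-\rho w(\rho,s))\le0.$$

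For continuous $w$, this holds for all $s$ and $\eta$ exactly when $J=\rho\,w(\rho,\partial_x\rho/\rho)$. At jumps, (4.1) is an admissibility condition. For $w=v(r)$ and $J=\rho v(\rho)$, it is Kružkov's.

We first derive a Kružkov-type inequality in which the constants are replaced by exponentials.

**Lemma 4.1.** *Let $\rho$ be an entropy solution. Fix $p>0$ and $s,x_0\in\mathbb R$, and put*

$$\kappa(x)=pe^{s(x-x_0)},\qquad g(k)=k\,w(k,s).$$

*There is a constant $C$ such that*

$$\iint\Big[(\rho-\kappa)^+\partial_t\varphi+\mathbf 1_{\{\rho>\kappa\}}\big(J-g(\kappa)\big)\partial_x\varphi+C\varphi\Big]dx\,dt\ge0\tag{4.2}$$

*for every continuous $\varphi\ge0$ with compact support in $\{t>0,\ |x-x_0|<1\}$, $\partial_t\varphi\in L^1$ and $\partial_x\varphi\in L^\infty$.*

*Proof.* By mollification we may assume that $\varphi$ is smooth. With $\Theta(t,x,k)=\varphi(t,x)\eta''(k)$, inequality (4.1) becomes

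$$\iint\Big[\int_0^\rho\big((\rho-k)\partial_t\Theta+(J-g(k))\partial_x\Theta\big)dk+s\rho\,(J-g(\rho))\,\Theta(t,x,\rho)\Big]dx\,dt\ge0.$$

This is linear in $\Theta$. Piecewise linear interpolation in $k$ extends it to every non-negative $\Theta\in C^1_c(\{t>0,\ k>0\})$.

Take $\Theta=\varphi\,\beta$ with $\beta(x,k)=\kappa(x)^{-1}b(k/\kappa(x))$, where $b\ge0$ is smooth, has unit integral, and is supported in $(1,1+\varepsilon)$ with $\varepsilon<1$. Since $\partial_x\beta=-s\,\partial_k(k\beta)$, an integration by parts gives

$$\int_0^\rho(J-g(k))\,\partial_x\beta\,dk+s\rho\,(J-g(\rho))\,\beta(x,\rho)=-s\int_0^\rho k\,g'(k)\,\beta\,dk.$$

Here $k$ ranges over a fixed compact subset of $(0,\infty)$, on which $g$ is Lipschitz. The right-hand side is therefore bounded independently of $\varepsilon$. Letting $\varepsilon\to0$ proves (4.2). $\square$

The next lemma shows that $U$ is a viscosity solution of the integrated equation, for test functions with positive slope.

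**Lemma 4.2.** *Let $\rho$ be an entropy solution, and let $z_0=(t_0,x_0)$ with $t_0>0$. Let $\phi\in C^2$ satisfy $p:=\partial_x\phi(z_0)>0$.*

*(i) If $U-\phi$ has a local maximum at $z_0$, then $\partial_t\phi(z_0)+p\,w(p,s)\le0$ for all $s>\partial_{xx}\phi(z_0)/p$.*

*(ii) If $U-\phi$ has a local minimum at $z_0$, then $\partial_t\phi(z_0)+p\,w(p,s)\ge0$ for all $s<\partial_{xx}\phi(z_0)/p$.*

*Proof.* (i) With $\kappa$ and $g$ as in Lemma 4.1, set

$$\Phi(t,x)=U(z_0)+\partial_t\phi(z_0)(t-t_0)+A(t-t_0)^2+\int_{x_0}^x\kappa.$$

We have $\partial_{xx}\Phi(z_0)=sp>\partial_{xx}\phi(z_0)$. So for large $A$, the function $W=U-\Phi$ has a strict local maximum, equal to $0$, at $z_0$.

Suppose the claim fails. Then there is $c_0>0$ such that $\partial_t\Phi+g(\kappa)\ge c_0$ in a ball $\mathcal B$ centred at $z_0$, whose radius $r$ we may take as small as we like. For small $\theta>0$, the function $\varphi=(W+\theta)^+\mathbf 1_{\mathcal B}$ has compact support in $\mathcal B$ and is admissible in (4.2). On $\{\varphi>0\}$,

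$$\partial_t\varphi=-J-\partial_t\Phi,\qquad\partial_x\varphi=\rho-\kappa.$$

The terms containing $J$ cancel in (4.2), and we obtain

$$c_0\iint(\partial_x\varphi)^+\le C\iint\varphi\le2rC\iint(\partial_x\varphi)^+.$$

Since $\varphi\not\equiv0$, this is impossible when $2rC<c_0$.

(ii) Take $A$ large and negative, and $\varphi=(\theta-W)^+\mathbf 1_{\mathcal B}$. The first two terms of (4.2) now add up to $(\partial_x\varphi)^-(\partial_t\Phi+g(\kappa))$. If the claim fails, this is at most $-c_0(\partial_x\varphi)^-$, and the same contradiction follows. $\square$

Since $w(\cdot,s)$ is continuous and the conditions on $s$ are strict, Lemma 4.2 extends to the closed second-order semijets of $U$.

We shall use the theorem on sums [CIL, Theorem 3.2] in the following form. Let $u,\tilde u$ be continuous, let $\Psi\in C^2$, and let $u(z)-\tilde u(z')-\Psi(z,z')$ have an interior local maximum. Put $\mathbf A=D^2\Psi$ at that point. Then there are symmetric matrices $\mathbf P,\tilde{\mathbf P}$ such that $(D_z\Psi,\mathbf P)$ lies in the closed superjet of $u$, $(-D_{z'}\Psi,\tilde{\mathbf P})$ lies in the closed subjet of $\tilde u$, and

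$$-(1+\|\mathbf A\|)I\le\operatorname{diag}(\mathbf P,-\tilde{\mathbf P})\le\mathbf A+\mathbf A^2.$$

**Theorem 4.1.** *Any two entropy solutions satisfy*

$$\sup_x(U-\tilde U)(t,x)\le\sup_x(U-\tilde U)(0,x)\qquad\text{for all }t\ge0.$$

*In particular, an entropy solution is determined by its initial datum.*

*Proof.* Let $M$ bound both densities, and let $m_0\ge0$ denote the right-hand side. If the claim fails, there are $\varepsilon,\delta,\theta>0$ and a point $(t,x)$ at which

$$U-\tilde U-\varepsilon t-\delta\ge m_0+3\theta.$$

Put $\psi(r)=\delta e^{Mr/\delta}$, so that $\psi'>0$ and $\psi(r)\ge Mr^+$. For $0<\mu\le\theta$ and $0<\lambda\le1$, consider on $\{t,\tau\ge0\}$ the function

$$\Xi=(U+\mu U^2)(t,x)-\tilde U(\tau,y)-\psi(x-y)-\varepsilon t-\frac{(t-\tau)^2}{2\lambda}.$$

*Step 1: the maximum is attained at positive times.* On the non-empty set $\{\Xi\ge m_0+3\theta\}$, the times are bounded, $|t-\tau|\le\sqrt{2\lambda}$, and $x-y$ is bounded above. On this set we also have $U(t,x)\ge2\theta$ and $\tilde U(\tau,y)\le1-2\theta$. Since both densities are continuous in time with values in $L^1$, it follows that $x$ is bounded below and $y$ is bounded above. The set therefore lies in a compact set independent of $\mu$ and $\lambda$, and $\Xi$ attains its maximum.

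We have $U(0,x)-\tilde U(0,y)\le m_0+\psi(x-y)$. By uniform continuity, we can fix $\lambda$, independently of $\mu$, so small that $\Xi\le m_0+2\theta$ at every point of this set with $t\tau=0$. So there is no such point, and the maximum point has $t,\tau>0$.

*Step 2: the viscosity inequalities.* At the maximum point, put

$$p=\psi'(x-y),\qquad b=(t-\tau)/\lambda,\qquad c=1+2\mu U(t,x).$$

The theorem on sums gives a closed superjet $((\varepsilon+b,p),\mathbf P)$ of $U+\mu U^2$ and a closed subjet $((b,p),\tilde{\mathbf P})$ of $\tilde U$. The Hessian of the penalisation annihilates vectors of the form $(\zeta,\zeta)$, so $\mathbf P\le\tilde{\mathbf P}$. Let $P\le\tilde P$ be the $xx$-entries of these matrices. As $\mu\to0$ they stay bounded, and $p$ stays in a compact subset of $(0,\infty)$.

By the chain rule, $U$ has a closed superjet with gradient $((\varepsilon+b)/c,\ p/c)$ and $xx$-entry $P/c-2\mu p^2/c^3$. The number $s=P/p-\mu p/c^2$ satisfies

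$$\frac Pp-\frac{2\mu p}{c^2}<s<\frac{\tilde P}p.$$

Both parts of Lemma 4.2 therefore apply with this $s$, and they give

$$\varepsilon+b+p\,w(p/c,s)\le0\le b+p\,w(p,s).$$

Thus $\varepsilon\le p\,\big(w(p,s)-w(p/c,s)\big)$. As $\mu\to0$, we have $c\to1$ while $p$ and $s$ stay bounded. By the equicontinuity in (Vel), the right-hand side tends to zero, a contradiction. $\square$

## 5. Approximation of entropy solutions

From now on $\rho_0\in\mathcal X$, and $\rho^N$ is the density of any solution of the scheme starting from (3.1).

**Theorem 5.1 (Strong compactness).** *For every $T>0$, the sequence $\rho^N$ is relatively compact in $C([0,T];L^1(\mathbb R))$, and $J^N$ is weakly relatively compact in $L^1_{\rm loc}([0,T]\times\mathbb R)$.*

*Proof.* The statement on $J^N$ follows from (3.3) and the Dunford–Pettis theorem. For $\delta>0$ let

$$\rho^N_\delta(t,x)=\frac{U^N(t,x+\delta)-U^N(t,x-\delta)}{2\delta}.$$

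For fixed $\delta$, these functions are uniformly bounded and uniformly Lipschitz in $x$. They are tight by (3.2), and equicontinuous in time with values in $L^1$ by (3.3). By the Arzelà–Ascoli theorem, they form a relatively compact set in $C([0,T];L^1)$.

Proposition 3.1 with $\tilde\rho^N=\rho^N$ gives

$$\limsup_{N\to\infty}\ \sup_{t\le T}\|\rho^N(t)-\rho^N_\delta(t)\|_{L^1}\le\sup_{|h|\le\delta}\|\rho_0(\cdot+h)-\rho_0\|_{L^1}.$$

The right-hand side tends to zero with $\delta$. Hence the sequence $\rho^N$ is totally bounded. $\square$

Our main result is the following.

**Theorem 5.2.** *Assume (Vel) and let $\rho_0\in\mathcal X$. Then (1.1) has exactly one entropy solution $\rho$ with datum $\rho_0$, and*

$$\rho^N\to\rho\quad\text{in }C([0,T];L^1(\mathbb R))\quad\text{for every }T>0.$$

*Moreover $0\le\rho\le\|\rho_0\|_{L^\infty}$, and the solutions with data $\rho_0,\tilde\rho_0\in\mathcal X$ satisfy*

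$$\|\rho(t)-\tilde\rho(t)\|_{L^1}\le\|\rho_0-\tilde\rho_0\|_{L^1}.\tag{5.1}$$

*Proof.* By Theorem 5.1 and a diagonal argument, along a subsequence $\rho^N\to\rho$ in $C([0,T];L^1)$ for every $T$ and almost everywhere, while $J^N\rightharpoonup J=-\partial_tU$ in $L^1_{\rm loc}$. Each $\rho(t)$ is a probability density bounded by $M$, and $\rho(0)=\rho_0$. We prove (4.1).

Fix $s$ and $\eta$ as in Definition 4.1, and a smooth test function $\varphi\ge0$ supported in $(0,T)\times\mathbb R$. Put

$$\gamma(k)=k\eta''(k)\ge0,\qquad\Gamma_i(k)=\gamma(k)\big(\dot x_i-w(k,s)\big).$$

Let $G_i$ be the mean of $\Gamma_i$ between $R_i$ and $R_{i+1}$, with $G_i=\Gamma_i(R_i)$ if these coincide. The right-hand side of (2.2) is then $\frac1N\sum_is_iG_i\,\delta_{x_i}$.

*Step 1: replacing $s_i$ by $s$.* Let $\omega$ be a modulus of continuity of $w(\cdot,s)$ on $[0,M]$. We claim that

$$(s_i-s)\,G_i\le|s|\,\omega(|s|/N)\max_{[0,M]}\gamma.\tag{5.2}$$

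Suppose $s<s_i$, so that $\dot x_i\le F_s(R_i,R_{i+1})$ by (2.1).

- If $s_i>0$, then $F_s$ is the minimum of $w(\cdot,s)$ between $R_i$ and $R_{i+1}$. Hence $G_i\le0$.
- If $s_i\le0$, then $0<s_i-s\le|s|$ and $|R_{i+1}-R_i|\le|s|/N$. Hence $\dot x_i-w(k,s)\le\omega(|s|/N)$ for all $k$ between $R_i$ and $R_{i+1}$.

In both cases (5.2) holds. The case $s>s_i$ is symmetric, with the maximum in place of the minimum, and the case $s=s_i$ is trivial. Consequently the left-hand side of (2.2), tested against $\varphi$, is at most

$$s\int_0^T\frac1N\sum_{i=0}^NG_i\,\varphi(t,x_i)\,dt+o(1).\tag{5.3}$$

*Step 2: neighbouring densities are close on average.* Let $\zeta\in C^1_c(\mathbb R)$. Let $\zeta_i$ be its mean on $I_i$ for $1\le i\le N$, and set $\zeta_0=\zeta_{N+1}=0$. Then

$$\frac1N|R_i-\zeta_i|\le M\int_{I_i}|\rho^N-\zeta|\,dx,\qquad\sum_{i=0}^N|\zeta_{i+1}-\zeta_i|\le\|\zeta'\|_{L^1}.$$

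Therefore

$$\frac1N\sum_{i=0}^N|R_{i+1}-R_i|\le2M\|\rho^N(t)-\zeta\|_{L^1}+\frac{\|\zeta'\|_{L^1}}N.$$

Choosing $\zeta$ close to $\rho(t)$, we see that the left-hand side tends to zero for every $t$.

*Step 3: identification of (5.3).* Let $\hat G_i=\frac12\big(\Gamma_i(R_i)+\Gamma_i(R_{i+1})\big)$. There is a bounded concave modulus of continuity $\hat\omega$, depending only on $\gamma$ and $w(\cdot,s)$, such that

$$|G_i-\hat G_i|\le(1+|\dot x_i|)\,\hat\omega(|R_{i+1}-R_i|).$$

By (3.2), for every $K\ge1$,

$$\int_0^T\frac1N\sum_i|G_i-\hat G_i|\,dt\le(1+B_K)\int_0^T\frac1N\sum_i\hat\omega(|R_{i+1}-R_i|)\,dt+\frac{C\sup\hat\omega}K.$$

The integral on the right tends to zero by Step 2, Jensen's inequality and dominated convergence. Since $K$ is arbitrary, we may replace $G_i$ by $\hat G_i$ in (5.3).

Because $\gamma$ vanishes near zero, every cell with $\gamma(R_i)\ne0$ has length $O(1/N)$. As $V^N$ is affine on $I_i$, we get

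$$\int_{I_i}\gamma(\rho^N)\big(J^N-\rho^Nw(\rho^N,s)\big)\varphi\,dx=\frac{\Gamma_{i-1}(R_i)\,\varphi(t,x_{i-1})+\Gamma_i(R_i)\,\varphi(t,x_i)}{2N}+O\Big(\frac{1+|\dot x_{i-1}|+|\dot x_i|}{N^2}\Big).$$

We sum over $1\le i\le N$, use $\gamma(0)=0$, and integrate in time. The errors add up to $O(1/N)$ by (3.2). Hence (5.3) equals

$$s\iint\rho^N\eta''(\rho^N)\big(J^N-\rho^Nw(\rho^N,s)\big)\varphi\,dx\,dt+o(1).$$

*Step 4: conclusion.* We have shown that $(\rho^N,J^N)$ satisfies (4.1), tested against $\varphi$, up to an error $o(1)$. In every term, $J^N$ appears linearly and is multiplied by a bounded factor that converges almost everywhere. By equi-integrability and Egorov's theorem we can pass to the limit. Thus $\rho$ is an entropy solution.

By Theorem 4.1 it is the only one, so the whole sequence converges. Finally, pass to the limit in (3.5), divide by $2\delta$, and let $\delta\to0$. This gives (5.1). $\square$

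Theorem 5.2 gives well-posedness for (1.4) and for the traffic model with two speed laws. The following corollary, proved in the Appendix, relates Definition 4.1 to the established notions of solution.

**Corollary 5.1.** *Let $\rho_0\in\mathcal X$, and let $\rho$ be the limit of the particle scheme.*

*(a) For (1.2), with $v$ and $a$ as in Section 2, $\rho$ is the entropy solution of Chen and Perthame [CP].*

*(b) For (1.3), $\rho$ is the entropy solution of Andreu, Caselles and Mazón [ACM].*

*(c) For every $w$ satisfying (Vel), $\rho$ is the vanishing viscosity limit: the entropy solutions $\rho_\nu$ for the velocities $w(r,s)-\nu s$ converge to $\rho$ in $C([0,T];L^1)$ as $\nu\downarrow0$.*

## Appendix

*Proof of Corollary 5.1.* For (a) and (b), Theorem 4.1 shows that it is enough to verify Definition 4.1 for the solutions constructed in the cited papers. Both are bounded, non-negative, mass preserving, and continuous in time with values in $L^1$.

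(a) Put $f(r)=rv(r)$ and $\beta(r)=\int_0^r\sqrt a$. The solution of [CP] solves (1.2) weakly and has $\xi:=\partial_x\beta(\rho)\in L^2$. It obeys the chain rule

$$\partial_x\int_0^\rho h\sqrt a\,dk=h(\rho)\,\xi$$

for continuous $h$. For convex $\eta$ and $q'=\eta'f'$ with $q(0)=0$, it satisfies

$$\partial_t\eta(\rho)+\partial_x\big(q(\rho)-\eta'(\rho)\sqrt{a(\rho)}\,\xi\big)\le-\eta''(\rho)\,\xi^2.$$

Its flux is $J=f(\rho)-\sqrt{a(\rho)}\,\xi$, and

$$\eta'(\rho)J-Y_{\eta,s}(\rho)=q(\rho)-\eta'(\rho)\sqrt{a(\rho)}\,\xi+s\int_0^\rho k\,\eta''(k)\,a(k)\,dk.$$

By the chain rule, the left-hand side of (4.1) minus its right-hand side is at most

$$-\eta''(\rho)\big(\xi-s\rho\sqrt{a(\rho)}\big)^2\le0.$$

(b) For the solution of [ACM], the truncations of $\rho$ between two positive levels are $BV$ in $x$, with locally time-integrable variation. Its flux is $J=\rho\,w(\rho,\nabla\rho/\rho)$, where $\nabla\rho$ is the approximate derivative.

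Let $0<r_1<r_2$, $\eta''=\mathbf 1_{(r_1,r_2)}$ and $\eta(0)=\eta'(0)=0$, and put $Z(r)=\int_0^rk\eta''(k)\,dk$. The entropy condition of [ACM] involves two truncation functions. Taking one equal to $\eta'$ and the other equal to $1$ on the range of $\rho$, it reads

$$\partial_t\eta(\rho)+\partial_x(\eta'(\rho)J)\le\eta''(\rho)\,J\,\nabla\rho-|D^{\rm sing}Z(\rho)|,$$

where $D^{\rm sing}$ is the singular part of the $x$-derivative.

Since $|w|\le1$, we have $|D^{\rm sing}Y_{\eta,s}(\rho)|\le|D^{\rm sing}Z(\rho)|$. The absolutely continuous part of $\partial_xY_{\eta,s}(\rho)$ is $\rho\,\eta''(\rho)\,w(\rho,s)\nabla\rho$. The left-hand side of (4.1) is therefore at most

$$\eta''(\rho)\,\nabla\rho\,\big(J-\rho w(\rho,s)\big)\le s\rho\,\eta''(\rho)\big(J-\rho w(\rho,s)\big),$$

by the monotonicity of $w$ in $s$. Superposing indicator functions of open intervals, we obtain (4.1) for every admissible $\eta$.

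(c) For $0<\nu\le1$, the constants $B_K$ of the velocities $w-\nu s$ are bounded uniformly in $\nu$. The moment bound and (3.3) pass to the limit $N\to\infty$ by lower semicontinuity, so they hold for $(\rho_\nu,J_\nu)$ uniformly in $\nu$. By (5.1) and translation invariance,

$$\|\rho_\nu(t,\cdot+h)-\rho_\nu(t)\|_{L^1}\le\|\rho_0(\cdot+h)-\rho_0\|_{L^1}.$$

The proof of Theorem 5.1 now gives compactness as $\nu\to0$. For fixed $s$, inequality (4.1) passes to the limit as in Step 4 above. Theorem 4.1 identifies every limit point with $\rho$. $\square$
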